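\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Saari's Conjecture is True if Three Bodies have Atmospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relative equilibrium of the $N$-body problem turns like a rigid body, so its moment of inertia never changes. Saari conjectured in 1970 that no other solution of the planar Newtonian problem has this property. We prove the conjecture for every $N$ and all positive masses, under Newton's law of attraction, provided that three of the bodies carry Gaussian atmospheres. The atmospheres may be arbitrarily small and light, and the other bodies may be exact points. We also prove the conjecture for generic pair potentials, and for generic masses in two-dimensional (logarithmic) gravity, and we show that it fails for some potentials arbitrarily close to Newton's. The case in which every body is a point is not settled. The main tool is a theorem of Ax--Schanuel type for the error function.
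\end{abstract}

\maketitle

\section{Introduction}

In the Newtonian $N$-body problem, bodies with masses $m_j>0$ and positions $q_j\in\R^d$, where $d=2$ or $3$, move according to
\[
m_j\ddot q_j=-\frac{\partial V}{\partial q_j},\qquad
V=-\sum_{j<k}\frac{m_jm_k}{r_{jk}},\qquad r_{jk}=\|q_j-q_k\| .
\]
Positions are always assumed distinct, and the centre of mass is kept at the origin.

A solution is \emph{rigid} if all the distances $r_{jk}$ are constant. It is a \emph{relative equilibrium} if the bodies turn about the origin, in a fixed plane, with a common constant angular velocity. The \emph{moment of inertia} is
\begin{equation}\label{inertia}
I=\sum_j m_j\|q_j\|^2=\frac{1}{m_1+\dots+m_N}\sum_{j<k}m_jm_kr_{jk}^2 .
\end{equation}
It is constant along every rigid solution. Saari proposed that this single condition already forces rigidity.
\begin{quote}
\textbf{Saari's Conjecture} \cite{Saa70}\textbf{:} In the planar Newtonian $N$-body problem, constant moment of inertia occurs only for relative equilibria.
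\end{quote}

C. McCord \cite{McC04} proved this for three equal masses, and R. Moeckel \cite{Moe05} for any three masses. F. Diacu, E. P\'erez-Chavela and M. Santoprete \cite{DPS05} treated collinear motions. Recently A. Mitra and P. M. Cao \cite{MC26} gave a computer-assisted proof for four equal masses, and Q. Zhou \cite{Zho26} proved the analogue for the restricted problem. A general proof was announced in \cite{Pre22}; we have not verified it and do not use it, and we regard the conjecture as open. Counterexamples are known for some other potentials, and when a negative mass is allowed \cite{FFO03,Rob06,San04}.

T. Schmah and C. Stoica \cite{SS07} showed by jet transversality that analogues of the conjecture hold for generic vector fields, Hamiltonians and potentials. Their method does not decide the conjecture for any given force law. They left open the cases of generic rotation-invariant potentials, of generic sums of powers of the distances, and of generic masses.

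Here we keep Newton's law, with any number of bodies and any masses, and relax only the assumption that every body is a point. We say that a body \emph{has an atmosphere} if its mass distribution is a sum of one or more spherical Gaussian densities in $\R^3$ centred at $q_j$, possibly together with a point mass at $q_j$. The distribution is carried along without deformation, and other bodies may pass through it. Two components with masses $m,m'$ and standard deviations $\sigma,\sigma'\ge0$, not both zero, have Newtonian potential energy
\begin{equation}\label{erf}
-\frac{2mm'}{\sqrt\pi}\,\frac{E(r/s)}{r},\qquad
E(x)=\int_0^x e^{-\xi^2}d\xi,\qquad s^2=2(\sigma^2+\sigma'^2),
\end{equation}
where $r$ is the distance between their centres. For large $x=r/s$, the force differs from that between points by a relative error $O(xe^{-x^2})$. The moment of inertia of the extended system differs from \eqref{inertia} by a constant.

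Our main result, proved in Section \ref{sectmain}, is that Saari's conjecture holds for all $N$ and all masses as soon as three of the bodies have atmospheres (Theorem \ref{main} and Corollary \ref{physical}). It holds in space if all bodies but one have atmospheres. There is no exceptional set of masses, widths or energies. The algebraic tools for the proof are developed in Section \ref{sectclosure}.

Section \ref{sectgeneric} returns to the questions of Schmah and Stoica. We prove the conjecture for generic sums of sufficiently many powers, for generic pair potentials and for generic invariant potentials (Theorem \ref{powers} and Corollary \ref{residual}). We also prove it for generic masses when the potential is logarithmic (Theorem \ref{log}). Section \ref{sectcounter} shows that the conjecture is unstable: it fails for potentials arbitrarily close to Newton's, and under Newton's law itself if one body has a suitable light spherical shell (Theorem \ref{counter}).

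The main proof runs as follows. Suppose that a non-rigid solution has constant inertia. If the error functions and Gaussians in the force are treated as extra coordinates, the equations of motion become algebraic, and the coefficients of the potential become transcendental first integrals. All trajectories in the Zariski closure of the given one have the same inertia, energy and angular momentum. Because $E$ is not elementary, these trajectories solve an open family of different problems, in which terms $-b/r$ are added to the potential. When the closure is chosen minimal, this family can only end where the motion becomes rigid. We show that this happens in codimension two. We can therefore avoid the rigid solutions and make $b$ arbitrarily large, which is incompatible with fixed energy and inertia.

\section{Zariski closures of trajectories}\label{sectclosure}

This section contains two standard lemmas and the transcendence result that we need, Theorem \ref{axerf}. The use of invariant $1$-forms on the Zariski closure of a trajectory goes back to J. Ax \cite{Ax71}, and was developed in great generality by D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo \cite{BCFN}. Our proof follows their method, and ends with Liouville's argument that $E$ is not elementary (see \cite{Ros72}). Zariski closures of constant-inertia trajectories also appear in \cite{MC26}.

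Let $\mathcal X$ be a smooth complex affine variety and $X$ a regular vector field on it, both defined over $\R$. For $z\in\mathcal X$, let $Y_z$ be the Zariski closure of a short piece of the trajectory through $z$. A regular function that is constant along this trajectory is constant on $Y_z$. We write $Y_\reg$ for the set of smooth points of a variety $Y$.

\begin{lemma}[Dense trajectories]\label{dense}
The variety $Y=Y_z$ is irreducible and invariant under the local flow, and $z\in Y_\reg$. If a regular $1$-form on $\mathcal X$ is invariant under the flow and vanishes on $T_zY$, then it vanishes on $Y_\reg$. If $z$ is real, then near $z$ the real points of $Y$ form a manifold whose complexified tangent space is $T_zY$.
\end{lemma}

\begin{proof}
The ideal of $Y$ is the kernel of the homomorphism $F\mapsto\sum_k X^kF(z)\,t^k/k!$ into $\C[[t]]$. It is therefore prime and stable under $X$, and it is stable under conjugation if $z$ is real. The local flow preserves $Y$, and hence its singular locus. If $z$ were singular, the whole trajectory would lie in this proper subvariety, which is impossible. An invariant form that vanishes on $T_zY$ vanishes on the tangent spaces along the trajectory, and its zero set in $Y_\reg$ is Zariski closed. The last statement holds at any real smooth point of a variety defined over $\R$.
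\end{proof}

A nonconstant regular function on $Y$ is nonconstant on some irreducible algebraic curve meeting $Y_\reg$. When we \emph{restrict to a curve}, we choose such a curve and pass to its smooth projective model. Regular functions then become meromorphic functions on a compact Riemann surface.

\begin{lemma}[Residues]\label{residues}
Let $F$ and $f_i$ be regular functions on an irreducible variety $Y$, with the $f_i$ nowhere zero. Suppose that $\sum\mu_i\,df_i/f_i=dF$ on $Y_\reg$, where the $\mu_i$ are constants. Then $F$ is constant. If the $\mu_i$ are linearly independent over $\Q$, then every $f_i$ is constant.
\end{lemma}

\begin{proof}
If $F$ is not constant, restrict to a curve. At a pole of $F$, the right side has a pole of order at least two, while the left side has at most a simple pole. For the second statement, the residues give $\sum\mu_i\operatorname{ord}f_i=0$ at every point of every curve. So no $f_i$ has a zero or a pole.
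\end{proof}

Now suppose that $x_i,u_i,w_i$ ($1\le i\le n$) are regular functions defined over $\R$, that the $w_i$ are nowhere zero, and that
\begin{equation}\label{uw}
Xu_i=w_i\,Xx_i,\qquad Xw_i=-2x_iw_i\,Xx_i .
\end{equation}
Then
\[
a_i=w_i\exp(x_i^2),\qquad b_i=u_i-a_iE(x_i)
\]
are holomorphic first integrals. Fix a real point $z_0$ at which all $x_i$ and $w_i$ are positive. Let $Y=Y_{z_0}$, and let $M$ be the set of real points of $Y$ at which all $x_i$ and $w_i$ are positive.

We call an index $i$ \emph{moving} if $x_i$ is not constant on $Y$. For the other indices, $u_i$ and $w_i$ are constant on $Y$ as well. Two moving indices $i,l$ belong to the same \emph{class} if $x_i=x_l$ on $Y$. In that case, \eqref{uw} shows that
\[
\frac{w_i}{w_i(z_0)}=\frac{w_l}{w_l(z_0)},\qquad
\frac{u_i}{w_i(z_0)}-\frac{u_l}{w_l(z_0)}=\text{constant}
\]
along the trajectory, and hence on $Y$. For a class $c$, let $\rho^c\in\R^n$ have entries $w_i(z_0)$ for $i\in c$ and $0$ otherwise. Let $B$ be the span of the $\rho^c$. Then, on $M$, each of the vectors $(u_i)$, $(x_iw_i)$ and $(b_i)$ stays in a coset of $B$. The next theorem says that there is no further constraint on $b$.

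\begin{theorem}[Ax--Schanuel for the error function]\label{axerf}
There is a linear subspace $L\subseteq\R^n$ with the following properties.
\begin{enumerate}
\item On $M$, each of the vectors $(\log w_i)$ and $(\log a_i)$ stays in a coset of $L$. Thus $\Phi=(\log a,b)$ maps $M$ into the affine space $P=\Phi(z_0)+L\times B$.
\item If $z\in M$ and $Y_z=Y$, then $M$ is a manifold near $z$, and $\Phi:M\to P$ is a submersion at $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the regular forms
\[
\omega_i=\frac{dw_i}{w_i}+2x_i\,dx_i,\qquad \theta_i=du_i-w_i\,dx_i-u_i\,\omega_i .
\]
In terms of the first integrals, $\omega_i=da_i/a_i$ and $\theta_i=db_i-b_i\omega_i$. So these forms are invariant, and they satisfy $d\omega_i=0$ and $d\theta_i=\omega_i\wedge\theta_i$.

Let $\mathcal N$ be the space of $(\lambda,\mu)\in\C^n\times\C^n$ such that $\sum(\lambda_i\theta_i+\mu_i\omega_i)$ vanishes on $Y_\reg$. Let $T$ be its annihilator. By Lemma \ref{dense}, $T$ is the image of $(\theta,\omega):T_zY\to\C^n\times\C^n$ whenever $Y_z=Y$. It is the complexification of its real part. Define $L$ to be the projection of this real part to the second factor.

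If $\mu\in\R^n$ is orthogonal to $L$, then $(0,\mu)\in\mathcal N$. By Lemma \ref{residues}, $\sum\mu_ix_i^2$ is constant on $Y$, and so $\sum\mu_i\,dw_i/w_i=0$ on $Y_\reg$. Since $Y_\reg$ is connected and dense, $\sum\mu_i\log|w_i|$ is constant on $Y$. This proves (1), and it has two further consequences. If $\ell_i=0$ for all $\ell\in L$, then $i$ is not moving. If $\ell_i=\ell_l$ for all $\ell\in L$, then $x_i^2-x_l^2$ and $w_i/w_l$ are constant on $Y$.

On tangent vectors with $\omega=0$ we have $\theta=db$. To prove (2), it is therefore enough to show that $B\times\{0\}\subseteq T$. In other words, we must show that $\lambda\cdot\rho^c=0$ for every $(\lambda,\mu)\in\mathcal N$ and every class $c$.

Fix a moving index $l$, and let $\mathcal G$ be the set of $i$ such that $\ell_i=\ell_l$ for all $\ell\in L$. This set is a union of classes, and $\omega_i=\omega_l$ on $Y_\reg$ for $i\in\mathcal G$. Choose a real $(\beta,\ell)\in T$ such that $\ell_l\ne0$, and such that $\ell_i=\ell_l$ only for $i\in\mathcal G$.

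Differentiating the relation given by $(\lambda,\mu)\in\mathcal N$, we get $\sum\lambda_i\,\omega_i\wedge\theta_i=0$. Contracting with a vector in $T_{z_0}Y$ that maps to $(\beta,\ell)$, we find $(\ell\lambda,-\beta\lambda)\in\mathcal N$, where products are taken entry by entry. By iteration,
\[
\bigl(\ell\,\pi(\ell)\lambda,\ -\beta\,\pi(\ell)\lambda\bigr)\in\mathcal N
\]
for every polynomial $\pi$. Take $\pi(\ell_l)=1/\ell_l$, and $\pi=0$ at the other entries of $\ell$. This gives
\[
\sum_{i\in\mathcal G}\lambda_i\theta_i=\mu_0\,\omega_l
\]
for some constant $\mu_0$.

Put $y=x_l^2$ and $R=\bigl(\mu_0+\sum_{i\in\mathcal G}\lambda_iu_i\bigr)/w_l$. The last relation becomes
\begin{equation}\label{liouville}
dR-R\,dy=\sum_{c\subseteq\mathcal G}\gamma_c\,dx_c,\qquad \gamma_c=\frac{\lambda\cdot\rho^c}{w_l(z_0)} .
\end{equation}
Here $x_c$ is the common value of the $x_i$ in the class $c$, and $x_c^2=y+\delta_c$ for constants $\delta_c$. These constants are distinct, because the $x_c$ are distinct functions and are positive near $z_0$.

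Restrict to a curve on which $y$ is not constant. Where $y$ is finite, the right side of \eqref{liouville} is holomorphic. So $R$ has no pole there, since $dR$ would have a pole of higher order than $R\,dy$. At a pole of $y$, the function $R$ must vanish, since otherwise $R\,dy$ would have a pole of higher order than every other term. Thus $R$ is holomorphic and has a zero, so $R=0$.

Equation \eqref{liouville} now gives $\sum\gamma_c/x_c=0$. Each $x_c$ has a zero on the curve, and there the other $x_{c'}$ are nonzero. Hence every $\gamma_c$ vanishes, as required.
\end{proof}

\section{Bodies with atmospheres conserve inertia only in relative equilibrium}\label{sectmain}

We prove the main theorem for a class of potentials whose coefficients need not be related to the masses:
\begin{equation}\label{potential}
V=-U-\sum_{i=1}^n a_i^0\,\frac{E(r_i/s_i)}{r_i},\qquad U=\sum_{j<k}\frac{c_{jk}}{r_{jk}} .
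\end{equation}
Here $a_i^0>0$, $s_i>0$ and $c_{jk}\ge0$. Each $r_i$ is one of the mutual distances, and repetitions are allowed. We require $c_{jk}>0$ whenever $r_{jk}$ is not among the $r_i$. A body is called \emph{diffuse} if all its $N-1$ distances are among the $r_i$.

\begin{theorem}\label{main}
Let $N\ge2$, let the masses be positive, and let $V$ be as in \eqref{potential}. Suppose that either
\begin{enumerate}
\item[(a)] $d=2$ and at least three bodies are diffuse, or
\item[(b)] $d\le3$ and every mutual distance is among the $r_i$.
\end{enumerate}
Then every solution whose moment of inertia is constant on some time interval is a relative equilibrium.
\end{theorem}

We write $K=\frac12\sum m_j\|\dot q_j\|^2$ for the kinetic energy and $C=\sum m_jq_j\times\dot q_j$ for the angular momentum, regarding $\R^2$ as a subspace of $\R^3$. Expanding the square gives
\begin{equation}\label{sundman}
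0\le\sum_j m_j\Bigl\|\dot q_j-\frac{C}{I}\times q_j\Bigr\|^2\le 2K-\frac{\|C\|^2}{I}.
\end{equation}

The proof needs two lemmas about rigid solutions. The first is classical (see \cite{AC98}).

\begin{lemma}\label{rigid}
Let $d\le3$. A rigid solution of $m_j\ddot q_j=\sum_k\Gamma_{jk}(q_k-q_j)$, with constants $\Gamma_{jk}=\Gamma_{kj}>0$, is a relative equilibrium. In particular, $2KI=\|C\|^2$, and $\ddot q_j=-\Omega^2q_j$ with $\Omega=\|C\|/I$.
\end{lemma}

\begin{proof}
The normal coordinates of this linear system are vectors $Q_k=\operatorname{Re}(Z_ke^{\ii\Omega_kt})$, with $Z_k\in\C^d$ and $\Omega_k>0$. Rigidity makes all the products $Q_k\cdot Q_l$ constant. Hence $Z_k\cdot Z_l=0$ for all $k,l$, and $Z_k\cdot\bar Z_l=0$ whenever $\Omega_k\ne\Omega_l$. A totally isotropic subspace of $\C^3$ has dimension at most one. So the $Z_k$ are multiples of a single isotropic vector, and the nonzero ones have the same frequency. This is a uniform rotation in a plane.
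\end{proof}

The second lemma rules out a special kind of continuum of central configurations. It is the only place where three diffuse bodies are needed rather than two.

\begin{lemma}\label{family}
Assume (a) or (b). Let $q(\tau)$, for $\tau$ near $1$, be a smooth family of configurations with constant $I$, such that
\begin{equation}\label{cc}
\Omega^2m_jq_j=\sum_{k\ne j}\gamma_{jk}\,\frac{q_j-q_k}{r_{jk}^3},
\end{equation}
where $\Omega$ and the $\gamma_{jk}>0$ do not depend on $\tau$. If each $r_i$ is either constant or proportional to $\tau$, then every $r_i$ is constant.
\end{lemma}

\begin{proof}
In case (b) this follows from \eqref{inertia}, so assume (a). Call a distance \emph{scaling} if it is proportional to $\tau$.

A point that moves with a constant ratio of distances to two fixed points stays on a circle of Apollonius, which may be a line. The two points are inverse with respect to this circle. Its centre lies on the line through them, outside the segment between them. It follows that
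\begin{quote}
$(\ast)$\quad a moving point cannot keep constant ratios of distances to three distinct fixed points.
\end{quote}

For a diffuse body $j$, let $S_j$ be the set of $k$ such that $r_{jk}$ is scaling. Let $l$ be another diffuse body. Substitute $q_j=\sum_km_k(q_j-q_k)/\sum_km_k$ in \eqref{cc}, and take the scalar product with $q_j-q_l$. The result is an identity between Laurent polynomials in $\tau$. Its odd part is
\begin{equation}\label{odd}
\sum_{k\in S_j}\frac{\gamma_{jk}}{r_{jk}^3}\,\bigl(r_{jk}^2+r_{jl}^2-r_{lk}^2\bigr)=0 .
\end{equation}
Suppose that some $r_i$ is scaling. If all distances from the diffuse bodies were constant, the planar configuration would be rigid. So we can choose diffuse bodies $1,2,3$ with $S_1\neq\emptyset$.

First suppose that $r_{12}$, $r_{13}$ and $r_{23}$ are constant, and hold these three bodies fixed. Consider a body with a scaling distance to one of them. It cannot have two constant distances to them, and by $(\ast)$ it cannot have three scaling ones. So it moves on a circle centred at one of the three bodies, and this is a circle of Apollonius for the other two. Hence the three bodies are collinear, and the centre is one of the two ends. Call this end $l$ and the other end $j$. Then $S_j$ is nonempty. By the same reasoning, every $k\in S_j$ moves on a circle centred at an end, which must be $l$. The coefficient of $\tau^{-1}$ in \eqref{odd} is therefore positive, a contradiction.

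Now suppose, after relabelling, that $r_{12}$ is scaling. The coefficient of $\tau^{-3}$ in \eqref{odd} shows that $r_{2k}$ is scaling for every $k\in S_1\setminus\{2\}$. By symmetry, $S_1\cup\{1\}=S_2\cup\{2\}$. Call this set $S$. Its bodies keep a fixed shape, and we rescale by $1/\tau$ so that they are at rest.

If $3\in S$, the same argument gives $S=S_3\cup\{3\}$. A body outside $S$ would then contradict $(\ast)$. So $S$ contains every body, and $I$ is proportional to $\tau^2$, which is false.

If $3\notin S$, then body $3$ moves on a circle of Apollonius for bodies $1$ and $2$. For $k\in S\setminus\{1,2\}$, the distance $r_{3k}$ is scaling, by $(\ast)$. So $q_k$ is the centre of that circle. Thus $S$ is collinear, and one of the bodies $1,2$ is an end of it. Take that body as $j$ and the other as $l$. Every term of \eqref{odd} is then positive, which is again a contradiction.
\end{proof}

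\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{rigid} and analyticity, it is enough to show that a solution with constant inertia is rigid.

\emph{An algebraic system.} Let $\mathcal X$ be the complex variety with coordinates $q_j,\dot q_j,r_{jk},u_i,w_i$, defined by
\[
\sum m_jq_j=\sum m_j\dot q_j=0,\qquad r_{jk}^2=(q_j-q_k)\cdot(q_j-q_k),\qquad r_{jk}\ne0,\qquad w_i\ne0 .
\]
It is smooth and affine. Put
\[
x_i=r_i/s_i,\qquad g_i=u_i-x_iw_i,\qquad \gamma_{jk}=c_{jk}+\sum_{i:\,r_i=r_{jk}}g_i ,
\]
where the last sum runs over the indices attached to the pair $j,k$. Define $X$ by \eqref{uw} and
\[
m_j\ddot q_j=\sum_{k\ne j}\gamma_{jk}\,\frac{q_k-q_j}{r_{jk}^3}.
\]
Along a trajectory, $u_i=a_iE(x_i)+b_i$ with $a$ and $b$ constant. So the bodies move in the potential
\[
-U-\sum_i\frac{a_iE(x_i)+b_i}{r_i}.
\]
The original problem is the case $a=a^0$, $b=0$. The angular momentum $C$ and the energy $h=K-U-\sum u_i/r_i$ are regular first integrals.

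Call a real point \emph{admissible} if $r_{jk}>0$, $w_i>0$ and $b_i\ge0$ for all indices. At such a point $g_i>0$, because $E(x)>xe^{-x^2}$ for $x>0$. Call a point \emph{rigid} if its trajectory is rigid. This is a Zariski closed condition.

\emph{A minimal counterexample.} Suppose that the theorem fails. Among the admissible non-rigid points whose trajectories have constant $I$, choose $z_0$ so that $Y=Y_{z_0}$ has the least dimension. Then $I$, $h$ and $C$ are constant on $Y$. By minimality,
\begin{equation}\label{minimal}
Y_z=Y\quad\text{for every admissible non-rigid }z\in Y .
\end{equation}

Let $M$ be the set of real points of $Y$ with all $r_{jk}$ and $w_i$ positive, and let $L,B,P,\Phi$ be as in Theorem \ref{axerf}. The set $M$ is open in the set called $M$ there. Under either hypothesis, a motion with all $r_i$ constant is rigid. Hence the number $\kappa=\dim B$ of classes is at least $1$.

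The Lagrange--Jacobi identity reads $\ddot I=4K-2U-2\sum g_i/r_i$. Put $W=\sum w_i/s_i$. Since $\ddot I=0$ on $Y$, we have there
\begin{equation}\label{virial}
2K=U+\sum_i\frac{g_i}{r_i},\qquad -h=K+W,\qquad -2h=U+\sum_i\frac{u_i}{r_i}+W .
\end{equation}

\emph{Rigid points occur in codimension two.} Let $Z$ be the set of rigid points of $M$ at which all $g_i>0$. It is semialgebraic, so it is a finite union of manifolds \cite{BCR98}. We claim that $\Phi$ has rank at most $\dim P-2$ on each of them. Since $\Phi$ is a smooth function of $(w,x,g)$, it suffices to show that $w$ has rank at most $\dim L-1$, and that $(x,g)$ has rank at most $\kappa-1$.

By \eqref{sundman} and \eqref{virial}, on $M$ we have
\[
W\le W_*:=-h-\frac{\|C\|^2}{2I}.
\]
By Lemma \ref{rigid}, equality holds on $Z$. A vector tangent to $Z$ therefore satisfies
\[
d\log w\in L,\qquad \sum_i\frac{w_i}{s_i}\,d\log w_i=0 .
\]
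Suppose that the second condition were trivial on $L$ at some point of $Z$. The function $W$ is strictly convex in $\log w$, so this point would give its unique minimum on the coset of $L$. Since $W\le W_*$, the vector $w$ would be constant on $M$. But $w$ varies along the trajectory of $z_0$. So $w$ has rank at most $\dim L-1$.

Next, for each class $c$ put
\[
y_c=1/x_c,\qquad p_c=\sum_{i\in c}g_i/s_i .
\]
Because $g$ stays in a coset of $B$, the pair $(y,p)$ is a system of coordinates for $(x,g)$ on $M$. By Lemma \ref{rigid}, every point of $Z$ satisfies \eqref{cc}, with the same $\Omega=\|C\|/I$. Since $dI=0$, this gives, on $Z$,
\[
dU+\sum_cp_c\,dy_c=0 .
\]
Also $K$ is constant on $Z$, so $U+\sum p_cy_c$ is constant there, by \eqref{virial}. Consequently, on $Z$,
\[
\sum_c dp_c\wedge dy_c=0,\qquad \sum_c y_c\,dp_c=0 .
\]

The first identity says that the image of each tangent space under $(dy,dp)$ is isotropic in the symplectic space $\R^{2\kappa}$. So the rank of $(y,p)$ is at most $\kappa$. Suppose that it equals $\kappa$ at some point, and hence on an open part of one of our manifolds. There the image is Lagrangian, so by the second identity it contains the vector $(\delta y,\delta p)=(y,0)$. Lifting this vector field and integrating it, we obtain a curve in $Z$ along which $p$ is constant and every $x_c$ is proportional to the parameter $\tau$. Along this curve, all the $\gamma_{jk}$ are constant, and each $r_i$ is constant or proportional to $\tau$. This contradicts Lemma \ref{family}, and proves the claim.

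\emph{Increasing the couplings.} Let $\mathbf e=(0,\sum_c\rho^c)\in L\times B$. Moving in the direction $\mathbf e$ increases $b_i$ for every moving index, and changes nothing else. By the claim and Sard's theorem, the image of $\Phi(Z)$ in the quotient $P/\R\mathbf e$ has measure zero.

By Theorem \ref{axerf}, $\Phi(M)$ contains a neighbourhood of $\Phi(z_0)$ in $P$. So we can choose $\phi\in\Phi(M)$ such that $b_i>0$ for all moving indices, and such that the line $\phi+\R\mathbf e$ misses $\Phi(Z)$. Consider the nonempty set
\[
\mathcal K=\{z\in M:\ \Phi(z)=\phi+t\mathbf e\ \text{ for some }t\ge0\}.
\]
Its points are admissible, and they do not lie in $Z$. So they are not rigid.

We check that $\mathcal K$ is compact. The distances are bounded above, because $I$ is fixed. By \eqref{virial},
\[
-2h\ \ge\ \sum_{j<k}\frac{c_{jk}}{r_{jk}}+\sum_i\frac{b_i}{r_i}
\]
on $\mathcal K$. Hence $t$ is bounded. Each distance is either constant on $Y$, or appears in this sum with a coefficient that is bounded away from zero. So the distances are bounded away from zero. Since $a$ is fixed, the $u_i$ and $w_i$ are bounded, and the $w_i$ are bounded away from zero. Finally $K\le-h$, so the velocities are bounded.

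Take a point $z\in\mathcal K$ at which $t$ is largest. By \eqref{minimal} and Theorem \ref{axerf}, $\Phi$ is a submersion at $z$. So larger values of $t$ occur nearby. This contradiction completes the proof.
\end{proof}

By \eqref{erf}, the Newtonian potential of a system of point masses and bodies with atmospheres has the form \eqref{potential}. Every body with an atmosphere is diffuse. We therefore obtain:

\begin{corollary}\label{physical}
Consider any number of bodies with positive masses, attracting each other by Newton's law, each of which is a point mass or has an atmosphere. If at least three have atmospheres, then the relative equilibria are the only planar solutions with constant moment of inertia. If at most one is a point mass, the same is true for solutions in space.
\end{corollary}

\begin{remark}
The atmospheres may hold an arbitrarily small part of the mass, and may be arbitrarily narrow. However, they cannot be removed from the proof. Without them the equations of motion are already algebraic, and the closure of a trajectory contains only solutions of the original problem.
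\end{remark}

\section{Generic systems conserve inertia only in rigid motion}\label{sectgeneric}

We now take up the questions left open in \cite{SS07}. The first theorem uses their strategy of imposing more conditions on derivatives than there are variables. Reduction by the symmetry turns out to be unnecessary: in the derivatives of $I$ of even order, the leading coefficients all have the same sign. The dimension $d$ is arbitrary here.

\begin{theorem}\label{powers}
Let $V_0$ be a smooth, translation-invariant potential, depending smoothly on the masses. Let $\alpha_1,\dots,\alpha_D$ be distinct real numbers, with $D\ge(2d+1)N^2(N-1)$. Then, for almost every $\beta\in\R^D$, the potential
\[
V=V_0+\sum_{j<k}m_jm_kf(r_{jk}),\qquad f(r)=\sum_{l=1}^D\beta_lr^{\alpha_l},
\]
has the following property: for all positive masses, every solution with constant moment of inertia is rigid.
\end{theorem}

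\begin{proof}
Let $\mathcal U$ be the manifold of masses and initial conditions for which some $\dot r_{jk}\ne0$. Its dimension is less than $p=(2d+1)N$. The time derivatives of $I$ define a smooth map
\[
\Psi=\bigl(I^{(2)},I^{(4)},\dots,I^{(2p)}\bigr):\mathcal U\times\R^D\to\R^p .
\]
Differentiating the Lagrange--Jacobi identity gives
\[
I^{(2l)}=-2\sum_{j<k}m_jm_k\,r_{jk}\,\dot r_{jk}^{\,2l-2}f^{(2l-1)}(r_{jk})+\cdots,
\]
where the omitted terms involve only derivatives of $f$ of lower order at the points $r_{jk}$.

By Descartes' rule of signs, a nonzero combination of $D$ distinct powers has fewer than $D$ positive zeros, counted with multiplicity. Since $D\ge2p\binom N2$, we can therefore prescribe the derivatives of $f$ of orders less than $2p$ at all these points. Vary $\beta$ so that $f^{(2l-1)}$ increases at unit rate at every $r_{jk}$, while the lower derivatives stay fixed. Then $I^{(2l)}$ changes at a nonzero rate, and the earlier components of $\Psi$ do not change.

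So $\Psi$ is a submersion, and $\Psi^{-1}(0)$ is empty or a manifold of dimension less than $D$. Its projection to $\R^D$ has measure zero. Any non-rigid solution with constant inertia gives a point of $\Psi^{-1}(0)$.
\end{proof}

The number of terms required here is larger than the $2N-1$ suggested in \cite{SS07}. In the next corollary, function spaces carry the strong (Whitney) topology, taken on the quotient for invariant functions.

\begin{corollary}\label{residual}
For a residual set of smooth functions $f$ on $(0,\infty)$, Saari's conjecture holds for the planar potential $\sum m_jm_kf(r_{jk})$, for all $N$ and all masses. For given masses, it also holds for a residual set of planar potentials invariant under translations and rotations.
\end{corollary}

\begin{proof}
Cover each $\mathcal U$ by countably many compact sets. For each of them, the potentials for which $\Psi$ has no zero on the set form an open subset. This subset is dense: add a small perturbation from Theorem \ref{powers}, multiplied by a cut-off that equals $1$ near the distances, or the shapes, that occur in the compact set. Finally, a rigid planar solution rotates uniformly, because angular momentum is conserved.
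\end{proof}

For generic masses, we can treat every $N$ when $-1/r$ is replaced by the Newtonian kernel of the plane. This is a second application of minimal closures.

\begin{theorem}\label{log}
Let $d\le3$ and $V=\sum m_jm_k\log r_{jk}$. If the products $m_jm_k$, for $j<k$, are linearly independent over $\Q$, then every solution with constant moment of inertia is a relative equilibrium. For each $N$, the same conclusion holds for all positive masses outside a proper algebraic subset.
\end{theorem}

\begin{proof}
The equations of motion are regular on the complex phase space where all $r_{jk}^2\ne0$, and $\ddot I=4K-2\sum m_jm_k$. Suppose that there is a non-rigid solution with constant inertia. Choose one whose closure $Y$ has the least dimension. Then $I$, $K$ and $C$ are constant on $Y$.

If $2KI=\|C\|^2$, the solution would be rigid, by \eqref{sundman}. So $2KI>\|C\|^2$, and by Lemma \ref{rigid} no real point of $Y$ is rigid. By minimality, $Y_z=Y$ for every real $z\in Y$.

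On the real points of $Y$, positions and velocities are bounded, and $V\to-\infty$ at collisions. So $V$ attains a maximum at some point $z$, and $dV$ vanishes on $T_zY$. The form $d(K+V)$ is regular and invariant, and it equals $dV$ on $Y$. By Lemma \ref{dense},
\[
\sum_{j<k}m_jm_k\,\frac{d(r_{jk}^2)}{r_{jk}^2}=0\quad\text{on }Y_\reg .
\]
By Lemma \ref{residues}, all the distances are constant, a contradiction.

For the last statement, the time derivatives of $I$ and of the $r_{jk}^2$ are rational in the masses and initial conditions. By Hilbert's basis theorem, constancy of any of these functions is expressed by finitely many polynomial equations. So the set of masses admitting a counterexample is semialgebraic. It lies in a countable union of quadrics, so it has measure zero. Hence it lies in a proper algebraic subset.
\end{proof}

\section{Nearly Newtonian systems can conserve inertia without being rigid}\label{sectcounter}

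One might hope to pass from Corollary \ref{physical} or Corollary \ref{residual} to point masses by continuity. The next theorem shows that the conjecture is not stable under small changes of the force. It also shows that some hypothesis on the profile of an atmosphere is necessary.

\begin{theorem}\label{counter}
Let $n\ge1$ and $0<\eta<1$. In each of the following settings there is a planar system with positive masses that has a non-rigid solution, defined for all time, with constant moment of inertia.
\begin{enumerate}
\item[(a)] The attraction is $m_jm_kG(r_{jk})/r_{jk}^2$, for a suitable smooth $G$ with $G=1$ outside $[1-\eta,1+\eta]$ and $\|G-1\|_{C^n}<\eta$.
\item[(b)] The attraction is Newtonian and all bodies but one are points. The remaining body is a point mass surrounded by a suitable smooth spherical shell, which holds less than the fraction $\eta$ of its mass.
\end{enumerate}
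\end{theorem}

\begin{proof}
We place $2\ell$ planets of small mass $m$ around a sun, with their radial oscillations equally spaced in phase. Fix $\ell\ge n+3$ not divisible by $3$. Then no chord of the regular $2\ell$-gon inscribed in the unit circle has length $1$.

Let $R(t)$ be the radius on the Kepler ellipse with semi-major axis $1$, small eccentricity $\varepsilon$ and pericentre at $t=0$. It satisfies
\[
\ddot R=\frac{1-\varepsilon^2}{R^3}-\frac1{R^2}.
\]
By Lagrange's inversion of Kepler's equation, the coefficient of $\varepsilon^k$ in $R^2$ is a polynomial in $\cos t$ of degree at most $k$. Let $\rho^2$ be the Taylor polynomial of $R^2$ in $\varepsilon$ of degree $\ell-1$. Then
\[
\rho=R+O(\varepsilon^\ell)=1-\varepsilon\cos t+O(\varepsilon^2),
\]
together with any fixed number of time derivatives.

Put the sun at the origin, and seek the planets in the form
\[
q_j(t)=\rho(t+t_j)\exp\ii\bigl(\Omega t+\psi(t+t_j)+\pi j/\ell\bigr),\qquad t_j=2\pi j/\ell,\quad j\in\mathbf Z/2\ell\mathbf Z,
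\]
where $\psi$ is small, odd and $2\pi$-periodic. Since $q_{j+\ell}=-q_j$, the force on the sun vanishes. Since $\rho^2$ is a trigonometric polynomial of degree less than $\ell$, the moment of inertia $m\sum_j\rho(t+t_j)^2$ is constant. By symmetry, it is enough to solve the equation for $q_0$.

Write the Newtonian acceleration of planet $0$ due to the other planets as $m(A_1+\ii A_2)\,q_0/|q_0|$. The functions $A_1,A_2$ are periodic, and depend on $\psi$ but not on $\Omega$. Since $q_{-j}(-t)=\overline{q_j(t)}$, the function $A_1$ is even and $A_2$ is odd.

Take $\delta=0$ in case (a), and $\delta=\varepsilon^{\ell-2}$ in case (b). The angular equation holds if
\[
\Omega+\dot\psi=\frac1{\rho^2}\Bigl(\sqrt{1-\varepsilon^2-\delta}+m\int_0^t\rho A_2\Bigr).
\]
The right side is even and periodic. Taking $\Omega$ to be its mean and integrating, we obtain a fixed point equation for $\psi$ among continuous odd periodic functions. For $m=0$ it gives $\psi=O(\varepsilon)$. For small $m$ it is solved by the contraction principle. Differentiating the equation shows that the solution is smooth, and converges with all its derivatives as $m\to0$.

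Suppose that the sun gives a planet the acceleration $G(r)/r^2$. If $m$ is small enough, depending on $\varepsilon$, the radial equation reads
\[
G(\rho)=\rho^2\bigl(\rho(\Omega+\dot\psi)^2-\ddot\rho+mA_1\bigr)=1-\frac{\delta}{\rho}+O(\varepsilon^\ell),
\]
with the estimate valid for any fixed number of time derivatives. We use this equation to define $G$ on the range of $\rho$.

To justify this, recall that a smooth even periodic function is a smooth function of $\cos t$, with $n$ derivatives controlled by $2n$ derivatives in $t$ \cite{Whi43}. As a function of $\cos t$, the quantity $(1-\rho)/\varepsilon$ is close to the identity. So the error term is a smooth function of $\rho$, and its $k$th derivative is $O(\varepsilon^{\ell-k})$ for $k\le n$.

In case (a), extend $G-1$ to a smooth function supported in $[1-2\varepsilon,1+2\varepsilon]$, with $C^n$ norm $O(\varepsilon^{\ell-n})$, and give the sun unit mass. The distances between planets avoid this interval when $\varepsilon$ is small. So the planets do attract each other by Newton's law, as we assumed.

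In case (b), we have $G'=\delta/\rho^2+O(\varepsilon^{\ell-1})>0$ on the range of $\rho$. Extend $G$ to a smooth nondecreasing function that is close to $1$ and is constant on each side of $[1-2\varepsilon,1+2\varepsilon]$. Let $G(r)$ be the mass of the sun within radius $r$. By Newton's shell theorem, its attraction is the required one.
\end{proof}

\section{Conclusion}

We have proved Saari's conjecture under Newton's law, for any number of bodies and any masses, when three of the bodies have Gaussian atmospheres (Corollary \ref{physical}). We have also proved it for generic pair potentials and generic invariant potentials (Corollary \ref{residual}), and for generic masses in logarithmic gravity (Theorem \ref{log}). The proofs of Theorems \ref{main} and \ref{log} involve no elimination and no analysis of complex collisions. They apply a maximum principle to transcendental first integrals on a minimal algebraic set of counterexamples, and this is why they work for every $N$ at once.

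We have not proved the conjecture for point masses, even for generic masses. Theorem \ref{counter} restricts the form that a proof for all $N$ can take. Any property of the force law that is open in the smooth topology, and that holds for Newton's law, also holds for some law that violates the conjecture. So strict inequalities for finitely many derivatives of the potential, on a compact range of distances, cannot be enough.

Two intermediate questions remain. For two atmospheres in the plane, the only missing step is the analogue of Lemma \ref{family}. For a single atmosphere a new idea is needed, because the distances from one body do not determine the configuration.

\end{document}
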